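\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathrm E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{A Short Proof of Inverse Expander Mixing for Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the inverse mixing lemmas of Cohen, Mubayi, Ralli and Tetali for $k$-uniform hypergraphs and simplicial complexes, including the graph case due to Bilu and Linial. For hypergraphs, the argument also lowers the power of the logarithm from $k-1$ to $k/2$, which is best possible.
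\end{abstract}

\section{Introduction}

A basic principle in the theory of quasirandom graphs, which goes back to Thomason \cite{T} and to Chung, Graham and Wilson \cite{CGW}, is that edge distribution and eigenvalues control each other. One direction is the following inequality. Here $\lambda(G)$ is the norm of the adjacency matrix on vectors with sum zero, and $e(S,T)$ counts the pairs in $S\times T$ that form an edge.

\begin{theorem}[Expander Mixing Lemma for graphs, Alon and Chung \cite{AC}]
In an $r$-regular graph $G$ on $n$ vertices, all vertex sets $S,T$ satisfy
\[
\abs{e(S,T)-\tfrac rn|S||T|}\le\lambda(G)\sqrt{|S||T|}.
\]
\end{theorem}

The other direction costs a logarithm. Bollob\'as and Nikiforov \cite{BN} obtained it with a factor $\log n$, and Bilu and Linial with a factor independent of $n$.

\begin{theorem}[Inverse Mixing Lemma for graphs, Bilu and Linial \cite{BL}]\label{thm:graph}
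Let $G$ be $r$-regular on $n$ vertices and let $0<\rho\le r$. If $\abs{e(S,T)-\tfrac rn|S||T|}\le\rho\sqrt{|S||T|}$ whenever $S$ and $T$ are disjoint, then
\[
\lambda(G)=O(\rho\,(\log(r/\rho)+1)).
\]
\end{theorem}

Cohen, Mubayi, Ralli and Tetali \cite{CMRT} extended this to $k$-uniform hypergraphs (Theorem~\ref{thm:main} below). As in \cite{BL}, the hard step is to pass from vectors with entries $0,\pm1$ to real vectors. They use the fact that a symmetric form attains its norm at a tuple $(x,\dots,x)$, round the entries of $x$ randomly to powers of two, and expand over $k$-tuples of scales. Tuples of nearby scales and tuples of distant scales then need separate estimates. For matrices, Lev \cite{Lev} found another proof, which first constructs a near-extremal vector whose nonzero entries have controlled ratios. For dense hypergraphs, the qualitative statement that small discrepancy forces a small second eigenvalue is due to Lenz and Mubayi \cite{LM1,LM2}, and H\`an \cite{Han} recently reproved it with a regularity lemma.

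In this paper we replace the hard step by an exact identity: every real vector is the integral of its signed level sets. For $k\ge3$ the resulting bound is a product of $k$ one-dimensional integrals, and Cauchy--Schwarz finishes the proof. For $k=2$ a change of variables leaves a single elementary integral. There is no rounding, no sum over tuples of scales, and no need for a symmetric maximizer. The tools are classical, and their sources are given in Remark~\ref{rmk:credit}. The argument also gives the optimal power of the logarithm (Section~\ref{sec:comparison}).

The paper \cite{CMRT} also proves a converse to the mixing lemma of Parzanchevski, Rosenthal and Tessler \cite{PRT} for simplicial complexes, using the matrix lemma of \cite{BL} as a black box. In Section~\ref{sec:simplicial} we deduce that result, with an explicit constant, by applying our bound for $k=2$ to each link.

\section{Friedman--Wigderson Hypergraph Setting}

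\subsection{Notation for hypergraph eigenvalues}

Let $H$ be a $k$-uniform hypergraph on a set $V$ of $n\ge k\ge2$ vertices. Let $r$ be its \emph{maximum codegree}, the largest number of edges through a set of $k-1$ vertices. Logarithms are natural, vector norms are Euclidean, and implied constants depend only on $k$.

\begin{definition}[Adjacency form and spectral norm \cite{FW}]
For $x^1,\dots,x^k\in\R^V$ put
\[
A_H(x^1,\dots,x^k)=\sum_{(v_1,\dots,v_k):\ \{v_1,\dots,v_k\}\in E(H)}x^1(v_1)\cdots x^k(v_k).
\]
Write $A_K$ for the form of the complete $k$-uniform hypergraph on $V$, and set $e(V_1,\dots,V_k)=A_H(\one_{V_1},\dots,\one_{V_k})$. The \emph{spectral norm} $\norm\phi$ of a $k$-linear form $\phi$ is the maximum of $\abs{\phi(x^1,\dots,x^k)}$ over unit vectors $x^1,\dots,x^k$.
\end{definition}

\begin{definition}[Second eigenvalue and discrepancy \cite{CMRT}]
For $\alpha\ge0$ put
\[
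\lambda_{2,\alpha}(H)=\norm{A_H-\alpha A_K},\qquad
\rho_\alpha(H)=\max_{V_1,\dots,V_k}\frac{\bigl|e(V_1,\dots,V_k)-\alpha|V_1|\cdots|V_k|\bigr|}{\sqrt{|V_1|\cdots|V_k|}},
\]
with $V_1,\dots,V_k\subseteq V$ nonempty and pairwise disjoint.
\end{definition}

We fix $\alpha$ and abbreviate
\[
B=A_H-\alpha A_K,\qquad \rho=\rho_\alpha(H),\qquad m=r+\alpha n.
\]
The numerator in the definition of $\rho$ is then $\abs{B(\one_{V_1},\dots,\one_{V_k})}$. A \emph{sign vector} is a vector $u\in\{0,\pm1\}^V$, and $s(u)$ denotes the size of its support. The codegree gives the following trivial bounds.

\begin{proposition}\label{prop:degree}
For all sign vectors $u^1,\dots,u^k$,
\begin{equation}\label{eq:degree}
\abs{B(u^1,\dots,u^k)}\le m\,\min_j\prod_{i\ne j}s(u^i)\le m\prod_{i=1}^k s(u^i)^{1-1/k}.
\end{equation}
In particular, $\rho\le mn^{(k-2)/2}$.
\end{proposition}

\begin{proof}
When all the vertices except $v_j$ are fixed, the absolute values of the coefficients of $B$ sum to at most $r+\alpha n$. This gives the first inequality. The second bounds a minimum by a geometric mean. Applied to indicator vectors, \eqref{eq:degree} gives $\rho\le m(n^k)^{1/2-1/k}$.
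\end{proof}

\subsection{Hypergraph Mixing Lemmas}

Evaluating $B$ on indicator vectors gives the mixing lemma $\rho\le\lambda_{2,\alpha}(H)$. Our goal is its converse. If $\rho=0$, then taking singletons shows that $B=0$, so we may suppose that $\rho>0$.

\begin{theorem}[Inverse Mixing Lemma for hypergraphs, Cohen et al.\ \cite{CMRT}]\label{thm:main}
Every $k$-uniform hypergraph $H$ with $n$ vertices, maximum codegree $r$ and $\rho_\alpha(H)=\rho$ satisfies
\[
\lambda_{2,\alpha}(H)=O\Bigl(\rho\,\bigl(\log^{k-1}((r+\alpha n)n^{k-2}/\rho)+1\bigr)\Bigr).
\]
\end{theorem}

The proof uses three short lemmas. The first passes from disjoint sets to sign vectors.

\begin{lemma}\label{lem:sign}
For all sign vectors $u^1,\dots,u^k$,
\[
\abs{B(u^1,\dots,u^k)}\le(2k)^{k/2}\rho\prod_{i=1}^k s(u^i)^{1/2}.
\]
\end{lemma}

\begin{proof}
Choose colors $c(v)\in\{1,\dots,k\}$ for $v\in V$ and signs $\ep_1,\dots,\ep_k\in\{\pm1\}$, all uniformly and independently. The sets $V_i=\{v: c(v)=i,\ u^i(v)=\ep_i\}$ are disjoint. A tuple $(v_1,\dots,v_k)$ can lie in $V_1\times\dots\times V_k$ only if its entries are distinct and every $u^i(v_i)$ is nonzero. In that case it does so with probability $p=(2k)^{-k}$, and on this event $\prod_i\ep_i=\prod_iu^i(v_i)$. Since $B$ involves only tuples with distinct entries,
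\[
p\abs{B(u^1,\dots,u^k)}
=\bigl|\E[\ep_1\cdots\ep_k\,B(\one_{V_1},\dots,\one_{V_k})]\bigr|
\le\rho\,\Bigl(\E\prod_i|V_i|\Bigr)^{1/2}
\le\rho\,\Bigl(p\prod_is(u^i)\Bigr)^{1/2},
\]
where the first inequality uses the definition of $\rho$ and the concavity of the square root.
\end{proof}

For $x\in\R^V$ and $t\ge0$, let $x_t$ be the sign vector with $x_t(v)=\operatorname{sgn}x(v)$ if $|x(v)|>t$, and $x_t(v)=0$ otherwise. Checking one coordinate at a time gives
\begin{equation}\label{eq:levels}
x=\int_0^\infty x_t\,dt\qquad\text{and}\qquad\norm x^2=\int_0^\infty 2t\,s(x_t)\,dt.
\end{equation}
The map $t\mapsto x_t$ is a step function with bounded support, so every $k$-linear form $\phi$ satisfies
\begin{equation}\label{eq:expand}
\phi(x^1,\dots,x^k)=\int_0^\infty\!\!\cdots\int_0^\infty\phi(x^1_{t_1},\dots,x^k_{t_k})\,dt_1\cdots dt_k.
\end{equation}
The other two lemmas come from inserting bounds for sign vectors into \eqref{eq:expand}. The next one handles $k\ge3$, and Theorem~\ref{thm:main} needs it only for $q=1/2$.

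\begin{lemma}\label{lem:product}
Let $0<q\le1$, and let $\phi$ be a $k$-linear form with $\abs{\phi(u^1,\dots,u^k)}\le b\prod_is(u^i)^q$ for all sign vectors. Then
\[
\norm\phi\le b\,\Bigl(\sum_{j=1}^nj^{2q-2}\Bigr)^{k/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:expand}, $\abs{\phi(x^1,\dots,x^k)}\le b\prod_i\int_0^\infty s(x^i_t)^q\,dt$. Let $a_1\ge\dots\ge a_n$ be the absolute values of the entries of a unit vector $x$, and put $a_{n+1}=0$. Since $s(x_t)=j$ for $a_{j+1}\le t<a_j$,
\[
\int_0^\infty s(x_t)^q\,dt=\sum_{j=1}^na_j\bigl(j^q-(j-1)^q\bigr)
\le\sum_{j=1}^na_j\,j^{q-1}\le\Bigl(\sum_{j=1}^nj^{2q-2}\Bigr)^{1/2},
\]
using $(j-1)^q\ge(j-1)j^{q-1}$ and Cauchy--Schwarz.
\end{proof}

For $k=2$ we cannot afford a factor $\log n$. Here we group the pairs of thresholds by their ratio.

\begin{lemma}\label{lem:bilinear}
Let $\phi$ be a bilinear form with
\[
\abs{\phi(u,u')}\le\min\Bigl\{a\,s(u),\ b\sqrt{s(u)s(u')},\ a\,s(u')\Bigr\}
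\]
for all sign vectors $u,u'$. Then $\norm\phi\le b\log R+a/R$ for every $R\ge1$.
\end{lemma}

\begin{proof}
Let $x,y$ be unit vectors. Substituting $(t_1,t_2)=(t,\eta t)$ in \eqref{eq:expand} gives
\[
2\abs{\phi(x,y)}\le\int_0^\infty h(\eta)\,d\eta,\qquad\text{where}\quad
h(\eta)=\int_0^\infty2t\abs{\phi(x_t,y_{\eta t})}dt.
\]
By \eqref{eq:levels}, $\int_0^\infty2t\,s(x_t)\,dt=1$ and $\int_0^\infty2t\,s(y_{\eta t})\,dt=\eta^{-2}$. The hypothesis, with Cauchy--Schwarz for the middle term, therefore gives $h(\eta)\le\min\{a,\ b/\eta,\ a/\eta^2\}$. Hence
\[
2\abs{\phi(x,y)}\le\int_0^{1/R}a\,d\eta+\int_{1/R}^R\frac b\eta\,d\eta+\int_R^\infty\frac a{\eta^2}\,d\eta=2b\log R+\frac{2a}R.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $L=\log(mn^{k-2}/\rho)$. Proposition~\ref{prop:degree} gives $L\ge\frac{k-2}2\log n\ge0$.

If $k=2$, then \eqref{eq:degree} and Lemma~\ref{lem:sign} let us apply Lemma~\ref{lem:bilinear} to $B$ with $a=m$, $b=4\rho$ and $R=m/\rho$. This gives
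\begin{equation}\label{eq:two}
\lambda_{2,\alpha}(H)\le\rho\,(4L+1).
\end{equation}

If $k\ge3$, then $n\ge3$, and so $\sum_{j\le n}1/j\le2\log n\le4L/(k-2)$. Lemma~\ref{lem:sign} and Lemma~\ref{lem:product} with $q=1/2$ give
\[
\lambda_{2,\alpha}(H)\le\rho\,\Bigl(2k\sum_{j=1}^n\frac1j\Bigr)^{k/2}\le\rho\,(24L)^{k/2}\le24^{k/2}\rho\,(L^{k-1}+1).\qedhere
\]
\end{proof}

\begin{remark}\label{rmk:credit}
Lemma~\ref{lem:sign} is the usual random partition argument. It merges the first two lemmas of the proof in \cite{CMRT} and has the same constant. The identities \eqref{eq:levels} are the layer-cake formula. Using level sets to extend estimates from sets to functions is standard in proofs of Cheeger's inequality and in interpolation theory \cite{SW}. For $q=1/2$, the display in the proof of Lemma~\ref{lem:product} is the familiar comparison between the Lorentz norm $\ell^{2,1}$ and $\ell^2$, and Lev \cite{Lev} uses closely related level-set estimates for matrices. The substitution in Lemma~\ref{lem:bilinear} comes from the classical proof of Hilbert's inequality \cite[Chapter~IX]{HLP}. Its three ranges of $\eta$ play the role of the nearby and distant scales in \cite{BL}.
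\end{remark}

\subsection{Comparison with the bound of Cohen, Mubayi, Ralli and Tetali}\label{sec:comparison}

The proof of Theorem~\ref{thm:main} is complete, and this subsection is a supplement to it. The calculation in \cite{CMRT} yields a little more than the theorem stated there, since it allows $n^{(k-2)/2}$ in place of $n^{k-2}$ inside the logarithm. This matters when $\rho$ is close to the trivial bound of Proposition~\ref{prop:degree}. Taking $q$ slightly above $1/2$ recovers this refinement, again with exponent $k/2$.

\begin{theorem}\label{thm:sharp}
With $R=(r+\alpha n)n^{(k-2)/2}/\rho\ge1$,
\[
\lambda_{2,\alpha}(H)\le3\rho\,\bigl(6k(\log R+1)\bigr)^{k/2}.
\]
\end{theorem}

\begin{proof}
For $k=2$ this follows from \eqref{eq:two}. For $k\ge3$ put $\theta=1/(\log R+1)\in(0,1]$ and $\delta=\theta(k-2)/k\in[\theta/3,1)$. The geometric mean of the bounds in Lemma~\ref{lem:sign} and \eqref{eq:degree}, with weights $1-\theta$ and $\theta$, gives
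\[
\abs{B(u^1,\dots,u^k)}\le(2k)^{k/2}\rho^{1-\theta}m^\theta\prod_is(u^i)^{(1+\delta)/2}.
\]
Since $\sum_{j\le n}j^{\delta-1}\le\int_0^nt^{\delta-1}dt=n^\delta/\delta$, Lemma~\ref{lem:product} yields
\[
\norm B\le(2k/\delta)^{k/2}\rho^{1-\theta}m^\theta n^{\theta(k-2)/2}=(2k/\delta)^{k/2}\rho R^\theta.
\]
Finally, $2k/\delta\le6k/\theta$ and $R^\theta<3$.
\end{proof}

The exponent $k/2$ cannot be lowered in either theorem. To see this we plant the vector $(1/\sqrt j)_j$, which underlies the matrix examples in \cite{BN,BL,Lev}, in a random hypergraph.

\begin{proposition}
For each $k\ge2$ and all large $n$, some $k$-uniform hypergraph $H$ on $n$ vertices has
\[
\rho_{1/2}(H)=O(\sqrt n)\qquad\text{and}\qquad\lambda_{2,1/2}(H)=\Omega(\sqrt n\,\log^{k/2}n).
\]
\end{proposition}

\begin{proof}
Let $V=\{1,\dots,n\}$, $N=n^{1/k}$ and $z(v)=\min\{1,\sqrt{N/v}\}$. Then $\norm z^2=\Omega(N\log n)$, and $\sum_{v\in S}z(v)\le2\sqrt{N|S|}$ for every $S\subseteq V$. Make each $k$-set $S$ an edge independently with probability $\frac12+\frac12\prod_{v\in S}z(v)$, and take $\alpha=1/2$.

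For disjoint nonempty $V_1,\dots,V_k$ put $P=\prod_i|V_i|$. Then
\[
0\le\E\,B(\one_{V_1},\dots,\one_{V_k})=\tfrac12\prod_i\sum_{v\in V_i}z(v)\le2^{k-1}\sqrt{nP}.
\]
By Hoeffding's inequality \cite{H}, a sum of $P$ independent indicators, such as $e(V_1,\dots,V_k)$, differs from its mean by more than $\sqrt{knP}$ with probability at most $2\exp(-2kn)$. There are at most $(k+1)^n$ choices of the sets, so $\rho\le(2^{k-1}+\sqrt k)\sqrt n$ with probability $1-o(1)$.

Now let $x=z/\norm z$, so that $\sum_vx(v)^4\le\norm z^{-2}$. Then
\[
\E\,B(x,\dots,x)=\tfrac12\norm z^k\sum_{v_1,\dots,v_k\text{ distinct}}\ \prod_ix(v_i)^2
\ge\tfrac12\norm z^k\Bigl(1-\tbinom k2\norm z^{-2}\Bigr)=\Omega(\sqrt n\,\log^{k/2}n).
\]
The variance of $B(x,\dots,x)$ is at most $(k!)^2\sum_{|S|=k}\prod_{v\in S}x(v)^2\le k!$. By Chebyshev's inequality, the lower bound on $\lambda_{2,1/2}(H)$ also holds with probability $1-o(1)$.
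\end{proof}

For these hypergraphs $m\le2n$, and singletons give $\rho\ge1/2$. Thus the logarithms in Theorems~\ref{thm:main} and~\ref{thm:sharp} are $O(\log n)$, while $\lambda_{2,1/2}(H)/\rho=\Omega(\log^{k/2}n)$.

\section{Simplicial Complex Setting}\label{sec:simplicial}

\subsection{Notation for simplicial complexes}

Let $X$ be a complex of dimension $d\ge1$ on a set $V$ of $n$ vertices. Write $X^i$ for its set of $i$-cells, which have $i+1$ vertices, with $X^{-1}=\{\emptyset\}$. We assume that $X$ has a \emph{complete skeleton}, meaning that every set of at most $d$ vertices is a cell. We also assume that $X$ is \emph{$r$-regular}, meaning that every $(d-1)$-cell lies in exactly $r$ of the $d$-cells. Let $F(S_0,\dots,S_d)$ count the tuples in $S_0\times\dots\times S_d$ whose entries form a $d$-cell.

Let $\Omega^{d-1}$ be the space of alternating real functions on ordered $(d-1)$-cells. Its inner product is $\ip fg=\sum_\sigma f(\sigma)g(\sigma)$, where each cell is taken in one order.

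\begin{definition}
Fix an order on each $\tau\in X^{d-2}$. The \emph{link} $G_\tau$ is the $r$-regular graph on $V\setminus\tau$ in which $vw$ is an edge when $\tau\cup\{v,w\}\in X^d$. For $f\in\Omega^{d-1}$, define $f_\tau\in\R^{V\setminus\tau}$ by $f_\tau(v)=f(v\tau)$.
\end{definition}

Each $(d-1)$-cell contains $d$ cells $\tau\in X^{d-2}$, so $\sum_\tau\norm{f_\tau}^2=d\norm f^2$. In this notation the definitions of \cite{CMRT} read as follows.

\begin{definition}
The \emph{adjacency operator} $A$ on $\Omega^{d-1}$ and the space of \emph{cycles} $Z_{d-1}$ are given by
\[
\ip g{Af}=\sum_{\tau\in X^{d-2}}A_{G_\tau}(g_\tau,f_\tau),\qquad
Z_{d-1}=\Bigl\{f\in\Omega^{d-1}:\ \sum_vf_\tau(v)=0\text{ for all }\tau\in X^{d-2}\Bigr\}.
\]
\end{definition}

\subsection{Mixing Lemmas for Simplicial Complexes}

The mixing lemma of \cite{PRT}, in the form recorded in \cite{CMRT}, says that
\begin{equation}\label{eq:simplicial}
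\abs{F(S_0,\dots,S_d)-\tfrac rn|S_0|\cdots|S_d|}\le\rho\sqrt{|S_0||S_1|}\,|S_2|\cdots|S_d|
\quad\text{for all disjoint }S_0,\dots,S_d
\end{equation}
holds with $\rho=\norm{A|_{Z_{d-1}}}$. The condition also holds with $\rho=r$, because both terms on the left lie between $0$ and $r\sqrt{|S_0||S_1|}\,|S_2|\cdots|S_d|$. So only $\rho\le r$ is relevant to the converse.

\begin{theorem}[Inverse Mixing Lemma for simplicial complexes, explicit form of \cite{CMRT}]
Let $X$ be an $r$-regular complex of dimension $d$ with a complete skeleton. If \eqref{eq:simplicial} holds for some $0<\rho\le r$, then
\[
\norm{A|_{Z_{d-1}}}\le4\rho d\,(\log(r/\rho)+1).
\]
\end{theorem}

\begin{remark}
The case $d=1$ is Theorem~\ref{thm:graph}, with constant $4$. Bounding an operator one link at a time is Garland's method \cite{G}; see Gundert and Wagner \cite{GW} for a version for adjacency matrices.
\end{remark}

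\begin{proof}
Put $\alpha=r/n$. We first check that $\alpha\le2\rho$. If some set of $d+1$ vertices is not a cell, then \eqref{eq:simplicial} for its singletons gives $\alpha\le\rho$. Otherwise $r=n-d$, and taking $|S_0|=|S_1|=\lceil r/2\rceil$ with the other sets singletons gives $\rho\ge(1-\alpha)r/2=d\alpha/2$.

Fix $\tau\in X^{d-2}$. Taking $S_2,\dots,S_d$ to be the singletons of $\tau$ shows that $\rho_\alpha(G_\tau)\le\rho$. By \eqref{eq:degree} and Lemma~\ref{lem:sign}, we may apply Lemma~\ref{lem:bilinear} with $a=2r$, $b=4\rho$ and $R=r/\rho$ to get
\[
\norm{A_{G_\tau}-\alpha A_K}\le4\rho\log(r/\rho)+2\rho,
\]
where $K$ is the complete graph on $V\setminus\tau$.

Let $f\in Z_{d-1}$ and $g\in\Omega^{d-1}$. The entries of $f_\tau$ sum to zero, so $A_K(g_\tau,f_\tau)=-\ip{g_\tau}{f_\tau}$. Since $\alpha\le2\rho$, it follows that $\abs{A_{G_\tau}(g_\tau,f_\tau)}\le\Lambda\norm{g_\tau}\norm{f_\tau}$, where $\Lambda=4\rho(\log(r/\rho)+1)$. Summing over $\tau$ and using Cauchy--Schwarz,
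\[
\abs{\ip g{Af}}\le\Lambda\sum_\tau\norm{g_\tau}\norm{f_\tau}\le\Lambda d\norm g\norm f.\qedhere
\]
\end{proof}

\end{document}
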